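\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\CA{\mathcal A}
\def\CC{\mathcal C}
\def\CH{\mathcal H}
\def\CK{\mathcal K}
\def\CR{\mathcal R}
\def\CS{\mathcal S}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\kk{\Bbbk}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[The KBSM of tunnel number one links and knots]{The Kauffman bracket skein module of tunnel number one links and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 57K10.}

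\begin{abstract}
We calculate the Kauffman bracket skein module (KBSM) of the exterior of every two-component link of tunnel number one in a closed oriented $3$-manifold. Unless the exterior is the connected sum of two solid tori, the module is free over $\BZ[t^{\pm1}]$, with an explicit monomial basis. For a knot of tunnel number one, we show that the KBSM is flat if the $PSL_2$-character variety is one-dimensional in every characteristic. It follows that small manifolds of tunnel number one have torsion-free skein modules, as conjectured, and that the conjectured converse is false.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Przytycki \cite{Pr1} and Turaev \cite{Tu} extended the Kauffman bracket to all oriented $3$-manifolds by means of the Kauffman bracket skein module (KBSM). Over the field $\BQ(t)$ there are now general finiteness theorems for this module; see \cite{BD2}, and \cite{KW} for some families of Heegaard genus two. Much less is known over the ring of Laurent polynomials, where torsion is common \cite{BD1}. The KBSM is known to be free for the exteriors of two-bridge knots (L\^e \cite{Le1}, after the twist knots of \cite{BL}), torus knots (March\'e \cite{Ma}) and two-bridge links (L\^e and Tran \cite{LT}). All of these have tunnel number one. In this paper we extend the freeness theorem of L\^e and Tran to all two-component links of tunnel number one, and we prove a flatness theorem for knots.

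\subsection{Skein modules}
Let $\CR=\BZ[t^{\pm1}]$. The skein module $\CS(Y)$ of an oriented $3$-manifold $Y$ is the $\CR$-module generated by the isotopy classes of framed links in $Y$, the empty link included, subject to
$$L_\times=t\,L_0+t^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(t^2+t^{-2})\,L .$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$.

A handlebody $H$ of genus two can be written, in many ways, as $F\times[-1,1]$, where $F$ is a pair of pants. If $x,y,z$ are the boundary curves of $F$, then $\CS(H)$ is the polynomial ring $\CR[x,y,z]$, the product being given by stacking \cite{Pr2}. The {\em degree} of an element of $\CS(H)$ is its total degree. If its part of highest degree is a unit of $\CR$ times a single monomial, we call this monomial its {\em leading monomial}.

\subsection{Main results}

A knot or link in a closed oriented $3$-manifold has {\em tunnel number one} if its exterior $X$ is obtained from $H$ by attaching a $2$-handle along an essential simple closed curve $\omega\subset\partial H$. There are two components if $\omega$ separates $\partial H$, and one if it does not. We regard $x^ay^bz^c$ as an element of $\CS(X)$ through the inclusion $H\subset X$.

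\begin{thm}\label{thm1}
Let $X$ be the exterior of a two-component link of tunnel number one, and suppose that $X$ is not the connected sum of two solid tori. The product structure of $H$ can be chosen so that $\omega\in\CS(H)$ has a leading monomial $x^{2n_1-1}y^{2n_2-1}z^{2n_3-1}$, with $n_1,n_2,n_3\ge1$, and so that $\CS(X)$ is free over $\BZ[t^{\pm1}]$ with basis
$$\{x^ay^bz^c \mid a<n_1 \ \text{ or }\ b<n_2\ \text{ or }\ c<n_3\}.$$
\end{thm}

The exponents are read from a Heegaard diagram, see Lemmas \ref{degree} and \ref{position}. The exception is necessary, since the skein module of the connected sum of two solid tori has torsion; its structure is determined in \cite{BLP}. In $S^3$ the exception is the trivial link. For two-bridge links our monomials differ from those of \cite{LT}, where polynomials are ordered by their degree in one variable.

For an algebraically closed field $\kk$, let $d_\kk(X)$ be the dimension of the set of points $(\tr\rho(x),\tr\rho(y),\tr\rho(z))\in\kk^3$, where $\rho$ runs over the representations $\pi_1(H)\to SL_2(\kk)$ with $\rho(\omega)=\pm I$. This is the dimension of the $PSL_2(\kk)$-character variety of $\pi_1(X)$.

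\begin{thm}\label{thm2}
Let $X$ be the exterior of a knot of tunnel number one.
\begin{enumerate}
\item[(a)] If $d_\kk(X)\le1$ for every algebraically closed field $\kk$, then $\CS(X)$ is flat, and hence torsion-free, over $\BZ[t^{\pm1}]$.
\item[(b)] If $d_\BC(X)\le1$, then $\CS(X)\otimes_\CR\BC[t^{\pm1}]$ is torsion-free.
\end{enumerate}
\end{thm}

Some hypothesis of this kind is needed, see Remark \ref{sharp}. Theorem \ref{thm2} leaves two questions open. We do not know whether these flat modules are free, nor whether the hypothesis holds for every tunnel number one knot in $S^3$.

\subsection{Torsion and incompressible surfaces}

A compact oriented $3$-manifold is {\em small} if it is irreducible and all its closed two-sided incompressible surfaces are parallel to the boundary. A conjecture from Przytycki's problems on skein modules predicts that the KBSM of a small manifold is torsion-free \cite[Conjecture 4.3]{Oh}. In the form stated by Belletti and Detcherry \cite[Conjecture 1.1]{BD1}, it predicts the converse as well. We settle both directions for tunnel number one.

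\begin{cor}\label{cor1}
If $X$ is the exterior of a knot or link of tunnel number one and $X$ is small, then $\CS(X)$ is flat, and hence torsion-free, over $\BZ[t^{\pm1}]$.
\end{cor}

\begin{cor}\label{cor2}
Let $X$ be the exterior of the connected sum of the Hopf link and a non-trivial two-bridge knot. Then $X$ contains an incompressible torus which is not parallel to the boundary, but $\CS(X)$ is free.
\end{cor}

Two ideas in the proofs come from \cite{Le1,LT}: a rotation of $H$ cancels most of the handle sliding relations, and the top term of a braid is a unit times the trivial braid. To apply them to an arbitrary curve $\omega$, we use the hyperelliptic involution and a system of three disks with no waves. For knots we show that the sliding relations fit into a complex with three terms. We prove that it is exact by reducing modulo the maximal ideals of $\CR$, where $t$ is a root of unity and the results of Bonahon and Wong \cite{BW} apply.

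\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor2}}

\subsection{The handlebody}

Choose disjoint arcs $s_x,s_y,s_z$ in $F$, the {\em seams}, where $s_x$ joins $y$ to $z$, and so on. Let $r$ be the reflection of $F$ which fixes the seams. Removing thin strips around the seams leaves two hexagons $F_+$ and $F_-=r(F_+)$. Their edges on $\partial F$ are called {\em sides}. Thus $H$ is the union of two {\em balls} $F_\pm\times[-1,1]$ and three {\em cylinders}, which are product neighborhoods of the disks $D_x=s_x\times[-1,1]$, $D_y$ and $D_z$. Put $D=D_x\cup D_y\cup D_z$ and $\Sigma=\partial H$.

The rotation $\iota(p,u)=(r(p),-u)$ preserves the orientation of $H$, exchanges the balls and preserves each cylinder. It preserves each framed link $x^ay^bz^c$ up to isotopy, so
\begin{equation}\label{trivial}
\iota \text{ acts as the identity on }\CS(H).
\end{equation}

We allow links to run along $\Sigma$, with the understanding that they are then pushed slightly inside. The {\em weight} $|L|$ of a link or tangle is the number of its points on $D$, where an endpoint counts as $1/2$. A link is {\em normal} if it meets each cylinder in a braid, and each ball in arcs which are horizontal (each lies in one level) and join two different cylinders. For a normal link $L$ there is a unique monomial $\mu(L)$ which meets $D_x,D_y,D_z$ in the same numbers of points as $L$. Its degree is $|L|/2$.

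\begin{lemma}\label{degree}
A framed link $L$ has degree at most $|L|/2$. If $L$ is normal, then it has leading monomial $\mu(L)$.
\end{lemma}

\begin{proof}
Project $L$ to $F$ and resolve all crossings. Each resulting diagram meets the seams in at most $|L|$ points, and $x^ay^bz^c$ cannot meet them in fewer than $2(a+b+c)$ points. This proves the first claim.

Suppose $L$ is normal. Each of its arcs in a ball is parallel to a side of the hexagon. Move the arcs towards these sides, level by level, until their projections are disjoint. This only changes the braids, so $L$ has a diagram whose crossings all belong to three braids in the strips. In the skein expansion of a framed braid, the trivial braid has coefficient $\pm t^n$ for some $n$, and every other term has fewer through strands. The trivial braids give $\mu(L)$, and the other terms have smaller weight.
\end{proof}

We will also use the following observation. Suppose that $L$ meets the cylinders in braids, and that one of its arcs in a ball {\em turns back}: it has both ends on the same cylinder and cuts off from its level a disk with no other strand in it. Then the disk of that cylinder can be pushed past the arc, so $L$ has degree less than $|L|/2$.

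\subsection{Description of $\omega$}

\begin{lemma}\label{position}
Suppose $\omega$ does not bound a disk in $H$. After choosing the product structure of $H$ and isotoping $\omega$, we may assume the following.
\begin{enumerate}
\item[(a)] The curve $\omega$ is normal. Its arcs in the balls lie on $\partial F\times[-1,1]$, and one of them is a side of $F_+\times\{0\}$.
\item[(b)] One has $\iota(\omega)=\omega$. If $\omega$ is separating, then $\iota$ rotates it by a half turn. Otherwise $\iota$ reflects it, with two fixed points $W,W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint disks $E_1,E_2$ which cut $H$ into a ball and meet $\omega$ in as few points as possible. This number is positive by hypothesis. Cutting $\Sigma$ along $\partial E_1\cup\partial E_2$ gives a sphere $\Sigma'$ with four holes $E_1^\pm,E_2^\pm$.

Every arc of $\omega\cap\Sigma'$ joins two different holes, by Whitehead's wave argument. Indeed, an arc with both ends on $E_1^+$, say, together with a suitable arc of $\partial E_1^+$, gives a curve which separates $E_1^+$ from $E_1^-$. This curve bounds a disk which can replace $E_1$ and which meets $\omega$ in fewer points.

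View $\Sigma'$ as the quotient of a flat torus by $\pm1$, with the branch points removed. Our arcs are then isotopic to straight arcs of rational slopes. Two disjoint arcs of different slopes $p/q$ and $p'/q'$ lift to closed geodesics which meet only at branch points, and each lift contains just two branch points. Hence $|pq'-p'q|\le2$. If equality holds for some pair, we change coordinates so that this pair is $\pm1$, and every slope $p/q$ then satisfies $|p|+|q|\le2$. If not, the slopes lie in one Farey triangle. In both cases we may assume that all slopes lie in $\{0,\infty,1,-1\}$.

The closed curves of slopes $0$ and $\infty$ cross each of our arcs at most once. They divide the holes into pairs in two different ways, so one of them separates $E_1^+$ from $E_1^-$ and $E_2^+$ from $E_2^-$. Let $E_3$ be the disk that it bounds. The disks $E_1,E_2,E_3$ cut $H$ into two balls, each adjacent to all three. We can therefore choose the product structure so that they form $D$. Every arc of $\omega\setminus D$ now joins two different disks.

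Choose an $\iota$-invariant hyperbolic metric on $\Sigma$ in which $\partial D$ is geodesic, and replace $\omega$ by its geodesic. There were no bigons between $\omega$ and $\partial D$, so the property just obtained persists. The map $\iota|_\Sigma$ has six fixed points and is the hyperelliptic involution. In genus two this involution preserves every simple closed geodesic, and it reverses the orientation of exactly the non-separating ones \cite{HS}. This gives (b).

In the pair of pants $\Sigma\cap(F_+\times[-1,1])$, the arcs of $\omega$ can be isotoped, with their endpoints sliding, to horizontal copies of the sides, one of them at level $0$. Perform this isotopy together with its conjugate by $\iota$, and damp it out equivariantly in the cylinders. This gives (a).
\end{proof}

From now on $\omega$ is in this position.

\subsection{Relative skein modules}

Let $\omega\times J$ be a thin $\iota$-invariant neighborhood of $\omega$ in $\Sigma$, where $J$ is an interval. Two points $p,q$ divide $\omega$ into arcs $\omega_1$ and $\omega_2$. We consider tangles which consist of a framed link and of one band, attached along $p\times J$ and $q\times J$, whose union with $\omega_1\times J$ is an annulus. Let $M(p,q)$ be the $\CR$-module generated by these tangles, modulo isotopy and the skein relations. Closing a tangle with $\omega_1\times J$ or $\omega_2\times J$ gives linear maps
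$$c_1,c_2:M(p,q)\to\CS(H).$$
Moving $p$ and $q$ along $\omega$, while extending the band accordingly, gives isomorphisms between these modules which are compatible with $c_1$ and $c_2$. If $\iota$ preserves $\{p,q\}$, then it acts on $M(p,q)$.

Suppose that $p,q\in\partial F\times\{0\}$, with the segments $p\times J$ and $q\times J$ vertical. Then $M(p,q)$ is free, with a basis given by the isotopy classes of {\em simple diagrams} in $F$, that is, disjoint unions of an arc from $p$ to $q$ and non-contractible closed curves \cite{Pr2}. A diagram stands for the vertical band over it. If the annulus condition requires it, we insert one right-handed half twist in the arc of every diagram. The twist can be moved along the arc, and $\iota$ preserves its handedness. Hence $\iota$, when it acts, permutes the basis exactly as $r$ permutes the simple diagrams.

Let $P$ be the midpoint of the side in Lemma \ref{position}(a), and let $Q=\iota(P)$. Name the boundary circles so that $P,Q\in z$. There are two arcs $\beta_1,\beta_2$ from $P$ to $Q$ which are parallel to $z$. Any other arc separates $x$ from $y$. Let $\gamma_0$ be the $r$-invariant such arc, which crosses $s_z$ once, and let $\gamma_j$ be obtained from it by rotating a collar of $z$ through $j$ half turns. Thus $M(P,Q)$ has the basis
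$$x^ay^bz^c\beta_1,\qquad x^ay^bz^c\beta_2,\qquad x^ay^b\gamma_j\qquad(a,b,c\ge0,\ j\in\BZ).$$
The involution fixes the first two families and sends $\gamma_j$ to $\gamma_{-j}$. Hence $(1-\iota)M(P,Q)$ is free with basis
\begin{equation}\label{g}
g_{a,b,j}=x^ay^b(\gamma_j-\gamma_{-j})\qquad(a,b\ge0,\ j\ge1).
\end{equation}

For $j\ge1$, the arcs $\gamma_{\pm j}$ meet $s_x,s_y,s_z$ in $j,j,1$ points respectively. Apart from the two terminal pieces, their pieces in the hexagons join different strips. We choose the direction of rotation so that
\begin{equation}\label{ends}
\gamma_j\text{ leaves $P$ towards $s_x$ and leaves $Q$ towards $s_y$}\qquad(j\ge1).
\end{equation}
For $\gamma_{-j}$ the two directions are exchanged. Finally, we orient $\omega$ so that at $P$ it runs from $s_x$ to $s_y$.

\subsection{From $\CS(H)$ to $\CS(X)$ through sliding}

The map $\CS(H)\to\CS(X)$ is onto, and for any choice of $p,q$ its kernel is
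\begin{equation}\label{slide}
\CK=(c_1-c_2)\,M(p,q).
\end{equation}
This is the handle sliding lemma, see \cite{Pr2,BL}. It expresses the fact that a link in $X$ can be moved off the cocore of the $2$-handle, and that a generic isotopy crosses the cocore one strand at a time.

\subsection{Proof of Theorem \ref{thm1}}

If the separating curve $\omega$ bounded a disk in $H$, then $X$ would be the connected sum of two solid tori. So Lemma \ref{position} applies. By Lemma \ref{degree}, $\omega$ has a leading monomial $x^{k_1}y^{k_2}z^{k_3}$.

Let $\omega_1$ be the arc of $\omega$ that goes from $P$ to $Q$. Since $\iota$ exchanges $\omega_1$ and $\omega_2$, \eqref{trivial} gives $c_2(\fa)=\iota c_2(\fa)=c_1(\iota\fa)$ for all $\fa\in M(P,Q)$. By \eqref{slide}, $\CK$ is therefore spanned by the elements $c_1(g_{a,b,j})$.

The involution preserves the orientation of $\omega$, so $\omega$ runs from $s_x$ to $s_y$ at $Q$ too. Hence $\omega_1$ leaves $P$ towards $s_y$ and leaves $Q$ towards $s_x$. By \eqref{ends}, the link $c_1(x^ay^b\gamma_j)$ is normal for $j\ge1$. The link $c_1(x^ay^b\gamma_{-j})$ has the same weight, but it turns back at $P$, so it has smaller degree. Thus $c_1(g_{a,b,j})$ has a leading monomial $x^Ay^Bz^C=\mu(c_1(x^ay^b\gamma_j))$.

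The arc $\omega_1$ meets each of the three disks half as often as $\omega$ does. Counting intersections, we get
$$B+C=\tfrac{k_2+k_3}2+b+j,\qquad A+C=\tfrac{k_1+k_3}2+a+j,\qquad A+B=\tfrac{k_1+k_2}2+a+b+1 .$$
Put $n_i=(k_i+1)/2$. The solution is
$$A=n_1+a,\qquad B=n_2+b,\qquad C=n_3+j-1 .$$
In particular the $n_i$ are integers. Every multiple of $x^{n_1}y^{n_2}z^{n_3}$ is the leading monomial of exactly one $c_1(g_{a,b,j})$. By induction on the degree, these elements together with the remaining monomials form a basis of $\CR[x,y,z]$. So the remaining monomials form a basis of $\CR[x,y,z]/\CK=\CS(X)$. \qed

\subsection{Proof of Corollary \ref{cor2}}

These links have tunnel number one by a theorem of Morimoto \cite{Mo}. The manifold $X$ is the union of the knot exterior and the product of a pair of pants with a circle, glued along a torus. This torus is incompressible and is not parallel to the boundary. Since $X$ is irreducible, Theorem \ref{thm1} applies. \qed

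\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}

Now $\omega$ is non-separating. If it bounded a disk in $H$, then $d_\kk(X)$ would be $3$ for all $\kk$. So we may assume that $\omega$ is as in Lemma \ref{position}. Put $N=|\omega|/2$.

\subsection{A complex with three terms}

The fixed points $W,W'$ are ends of seams, at level $0$. The Dehn twist along a component of $\partial D$ extends over $H$. It can be chosen to be supported in a cylinder, to commute with $\iota$, and to exchange the two ends of the seam. Applying such twists, we arrange that $W$ and $W'$ lie on different circles, in one of two ways:
\begin{enumerate}
\item[$(e=0)$] $W\in y$ and $W'\in z$ are the two ends of $s_x$;
\item[$(e=1)$] $W\in y$ is an end of $s_z$, and $W'\in z$ is an end of $s_y$.
\end{enumerate}
The names $x,y,z$ used here may be a permutation of those used for $M(P,Q)$. The two descriptions will be used independently.

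Let $\alpha_{u,v}$ be the arc obtained from $s_x$ by dragging its ends through $u$ half turns around $y$ and $v$ half turns around $z$. Positive turns start towards $F_+$. The simple diagrams which form the basis of $M(W,W')$ are
$$x^c\alpha_{u,v}\qquad(c\ge0,\ u\equiv v\equiv e\bmod 2),$$
and $\iota\alpha_{u,v}=\alpha_{-u,-v}$. For $(u,v)\ne(0,0)$ we draw $x^c\alpha_{u,v}$ without bigons or half-bigons with the seams. It then has the least weight in its isotopy class, namely
\begin{equation}\label{weight}
|x^c\alpha_{u,v}|=\begin{cases}2c+|u|+|v|-1&\text{if }uv>0,\\ 2c+|u|+|v|&\text{if }uv\le0.\end{cases}
\end{equation}
When $u$ and $v$ are not zero, the sign of $u$ determines on which side of $D$ the arc leaves $W$, and the sign of $v$ does the same at $W'$. All four possibilities occur.

Define
$$C_2=(1-\iota)M(P,Q),\qquad C_1=M(W,W')/M(W,W')^\iota,\qquad C_0=\CS(H),$$
where $M(W,W')^\iota$ is the submodule of invariants. The module $C_1$ is free. A basis consists of the classes of the $x^c\alpha_{u,v}$, with one $(u,v)$ taken from each pair $\pm(u,v)\neq(0,0)$.

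The two arcs of $\omega$ between $W$ and $W'$ are exchanged by $\iota$. By \eqref{trivial}, $c_1-c_2$ vanishes on invariants, so it induces a map $\varphi_1:C_1\to C_0$. Moving $P$ and $Q$ forward along $\omega$ until they reach the fixed points gives an isomorphism $M(P,Q)\to M(W,W')$, and hence a map $\varphi_2:C_2\to C_1$. The two arcs of $\omega$ between $P$ and $Q$ are each preserved by $\iota$. By \eqref{trivial} again, both $c_1$ and $c_2$ vanish on $C_2$. We obtain a complex
\begin{equation}\label{complex}
0\longrightarrow C_2\xrightarrow{\ \varphi_2\ }C_1\xrightarrow{\ \varphi_1\ }C_0\longrightarrow0,
\end{equation}
and $\operatorname{coker}\varphi_1=\CS(X)$ by \eqref{slide}.

\subsection{The filtration}

Give the basis elements of $C_1$ and $C_2$ the degrees
$$\deg(x^c\alpha_{u,v})=\Big\lfloor\frac{|x^c\alpha_{u,v}|+N}2\Big\rfloor,\qquad\deg g_{a,b,j}=a+b+j+N .$$
For $i=0,1,2$ let $C_i^n\subset C_i$ be spanned by the basis elements of degree at most $n$. It is a free module of finite rank.

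\begin{lemma}\label{euler}
The modules $C_i^n$ form a subcomplex $C^n$ of \eqref{complex}, and
$$\rk C_0^n-\rk C_1^n+\rk C_2^n=O(n).$$
\end{lemma}

\begin{proof}
Each arc of $\omega$ between $W$ and $W'$ has weight $N$, so $\varphi_1(C_1^n)\subset C_0^n$ by Lemma \ref{degree}. The arcs traversed by $P$ and $Q$ have total weight $N$, because $\iota$ carries one of them to the complement of the other in a half of $\omega$. So $x^ay^b\gamma_{\pm j}$ becomes a tangle of weight $2(a+b+j)+1+N$. Resolving its crossings gives simple diagrams of at most this weight. Hence $\varphi_2(C_2^n)\subset C_1^n$.

We count basis elements by degree, using a variable $h$. The generating series are $1/(1-h)^3$ for $C_0$ and $h^{N+1}/(1-h)^3$ for $C_2$. For $C_1$ we use the representatives with $u,v>0$ or $u\ge0\ge v$. By \eqref{weight} the series is
$$\frac{h^{d_1}+h^{d_2}}{(1-h)^3}-(1-e)\frac{h^{d_2}}{1-h},\qquad
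(d_1,d_2)=\begin{cases}\big(\lfloor\frac{N+1}2\rfloor,\lfloor\frac{N+2}2\rfloor\big)&\text{if }e=1,\\[2pt] \big(\lfloor\frac{N+3}2\rfloor,\lfloor\frac N2\rfloor\big)&\text{if }e=0.\end{cases}$$
In both cases $d_1+d_2=N+1$. The alternating sum of the three series is therefore
$$\frac{(1-h^{d_1})(1-h^{d_2})}{(1-h)^3}+(1-e)\frac{h^{d_2}}{1-h}.$$
Its coefficients are bounded, and the lemma follows by summing them up to $n$.
\end{proof}

\begin{lemma}\label{leading}
{\rm(a)} There is a monomial $\mu_0$ such that every monomial of degree $n$ divisible by $\mu_0$ is the leading monomial of an element of $\varphi_1(C_1^n)$.

{\rm(b)} The map $\varphi_2\otimes_\CR k$ is injective for every field $k$ which is an $\CR$-algebra.
\end{lemma}

\begin{proof}
(a) Let $\omega_1,\omega_2$ be the arcs between $W$ and $W'$. Take $u,v\neq0$ with signs such that $\alpha_{u,v}$ and $\omega_1$ leave $W$ on opposite sides of $D$, and likewise at $W'$. Then $c_1(x^c\alpha_{u,v})$ is normal, and its degree is $\deg(x^c\alpha_{u,v})$. The link $c_2(x^c\alpha_{u,v})$ has the same weight, but it touches $D$ at $W$ and $W'$ without crossing, so its degree is smaller. Thus $\varphi_1(x^c\alpha_{u,v})$ has leading monomial $\mu(c_1(x^c\alpha_{u,v}))$. Increasing $c$ by $1$, $|u|$ by $2$, or $|v|$ by $2$ multiplies this monomial by $x$, $y$, or $z$ respectively.

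(b) Let $\fa_{\pm}\in M(W,W')$ be the tangles obtained from $x^ay^b\gamma_{\pm j}$, where $j\ge1$, by moving $P$ and $Q$ forward. Since $\iota$ reverses $\omega$, the point $P$ starts towards $s_y$ and $Q$ starts towards $s_x$. By \eqref{ends}, all arcs of $\fa_+$ in the balls join different cylinders, whereas $\fa_-$ turns back at the former position of $P$.

The sides of $D$ on which $\fa_\pm$ leave $W$ and $W'$ do not depend on $a,b,j$ or on the sign. Fix $u,v\ne0$ such that $\alpha_{u,v}$ leaves on the opposite sides. Lift $\alpha_{u,v}$ to the top $F\times\{1\}$, except near its ends, where it descends to $W$ and $W'$ within the cylinders. This gives an arc $\delta\subset\Sigma$. Closing with a band along $\delta$, half twisted if necessary, defines $c_\delta:M(W,W')\to\CS(H)$. The map $\lambda=c_\delta\circ(1-\iota)$ factors through $C_1$, and
$$\lambda\varphi_2(g_{a,b,j})=c_\delta(\fa_+)-c_\delta(\iota\fa_+)-c_\delta(\fa_-)+c_\delta(\iota\fa_-).$$
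These four links have the same weight. The first is normal. The second and fourth touch $D$ at $W$ without crossing, and the third turns back. So the sum has leading monomial $\mu(c_\delta(\fa_+))$. The intersection numbers of $c_\delta(\fa_+)$ with the three disks determine $(a,b,j)$, so these monomials are distinct. Hence $\lambda\varphi_2$ remains injective over $k$.
\end{proof}

\subsection{Characters}

For $g\in\pi_1(H)$ let $\tau_g\in\BZ[x,y,z]$ be the polynomial which expresses $-\tr\rho(g)$ in terms of $-\tr\rho(x),-\tr\rho(y),-\tr\rho(z)$, for all representations $\rho$ in $SL_2$. It is the value at $t=-1$ of any framed knot representing $g$ \cite{Bu}. Let $\mathcal I\subset\BZ[x,y,z]$ be the ideal generated by all the polynomials $\tau_g^2-\tau_{g\omega}^2$.

\begin{lemma}\label{zeros}
If $d_\kk(X)\le1$, then the zero set of $\mathcal I$ in $\kk^3$ has dimension at most $1$.
\end{lemma}

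\begin{proof}
Suppose that the zero set contains an irreducible surface. Its generic point is the character of a representation $\rho:\pi_1(H)\to SL_2(\Omega)$, for some algebraically closed $\Omega\supset\kk$. It suffices to find such a $\rho$ with $\rho(\omega)=\pm I$, since then $d_\kk(X)\ge2$.

If $\rho$ is reducible, we may take it diagonal. The relation for $g=1$ reads $(\tr\rho(\omega))^2=4$, so $\rho(\omega)=\pm I$. Suppose $\rho$ is irreducible. The traces of $x,y,z$ generate a field of transcendence degree $2$ over $\kk$. So the image is not finite. Nor does it normalize a torus, for then two of these traces would vanish. Hence the image is Zariski dense, and $(\tr G\rho(\omega))^2=(\tr G)^2$ for all $G\in SL_2(\Omega)$. As $SL_2$ is an irreducible variety, $\tr G\rho(\omega)=\pm\tr G$ with a constant sign. Therefore $\rho(\omega)=\pm I$.
\end{proof}

Call a prime $p$ {\em good} if the zero set of $\mathcal I$ over $\overline{\mathbb F}_p$ has dimension at most $1$. Under the hypothesis of Theorem \ref{thm2}(a) every prime is good. Under that of Theorem \ref{thm2}(b) all but finitely many are, since the fibers of a scheme of finite type over $\BZ$ have the dimension of the generic fiber at almost all primes.

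\subsection{Roots of unity}

Define $T_n$ by $T_n(u+u^{-1})=u^n+u^{-n}$. For a framed knot $K$, the skein $T_n(K)$ is obtained by substituting $i$ parallel copies of $K$ for the $i$-th power of the variable. This operation is called {\em threading}. Let $\xi$ be a complex root of unity, let $d$ be the order of $\xi^4$, and put $\ell=2d$ and $\ve=\xi^{d^2}$, so that $\ve^4=1$. We use the following results of Bonahon and Wong \cite{BW}; see also L\^e \cite{Le2}.
\begin{enumerate}
\item[(T1)] At $t=\xi$, a skein containing $T_\ell(K)$ does not change when $K$ is passed through another strand.
\item[(T2)] Threading $T_d$ along all components defines a linear map from the skein module at $t=\ve$ to the skein module at $t=\xi$. So if a link in $H$ equals $f(x,y,z)$ at $t=\ve$, its threading equals $f(T_d(x),T_d(y),T_d(z))$ at $t=\xi$.
\end{enumerate}

Let $\fm$ be a maximal ideal of $\CR$. The field $k=\CR/\fm$ is finite, so the image of $t$ is a root of unity. It is the image of a complex root of unity $\xi$ of the same order under a homomorphism $\BZ[\xi]\to k$. Statement (T1) and the formula in (T2) are identities in free modules over $\BZ[\xi]$, namely the skein modules of an annulus with one transverse strand and of $H$. So they also hold over $k$.

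The polynomial ring $A=k[T_\ell(x),T_\ell(y),T_\ell(z)]$ acts by stacking on $\CS(H)\otimes k$, $M(P,Q)\otimes k$ and $M(W,W')\otimes k$. By (T1) this action commutes with $\iota$, with the closures, and with moving the endpoints. Since $\iota$ permutes bases, we have
$$C_2\otimes k=(1-\iota)\big(M(P,Q)\otimes k\big),\qquad C_1\otimes k\cong(1-\iota)\big(M(W,W')\otimes k\big),$$
also in characteristic $2$. Thus \eqref{complex} becomes a complex of $A$-modules. Form the Rees modules
$$\CC_i=\bigoplus_{n\ge0}(C_i^n\otimes k)\,h^n,\qquad \CA=k[h,\,h^\ell T_\ell(x),\,h^\ell T_\ell(y),\,h^\ell T_\ell(z)].$$
The ring $\CA$ is a graded polynomial ring in four variables.

\begin{lemma}\label{modules}
The $\CC_i$ form a complex of graded $\CA$-modules. The module $\CC_0$ is finitely generated, $\CC_1$ is torsion-free, and $\CC_2$ is free.
\end{lemma}

\begin{proof}
The claim for $\CC_0$ is clear. Each generator of $A$ adds at most $2\ell$ to the weight, so it raises degrees in $C_1\otimes k$ by at most $\ell$.

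In $M(W,W')$ the curve $y$ crosses $\alpha_{u,v}$ once. So it acts as $tY+t^{-1}Y^{-1}$, where $Y$ shifts $u$ by $2$ or by $-2$. Likewise $z$ acts as $tZ+t^{-1}Z^{-1}$ with a shift $Z$ of $v$. Thus $M(W,W')\otimes k\cong k[x,Y^{\pm1},Z^{\pm1}]$ is torsion-free over $A$. So is its submodule $C_1\otimes k$, and hence $\CC_1$ is torsion-free over $\CA$.

In $M(P,Q)$ the diagrams containing $\beta_1$ or $\beta_2$ span a submodule over $\CR[x,y,z]$. The curve $z$ crosses $\gamma_j$ twice. Modulo this submodule it acts as $t^2\Gamma+t^{-2}\Gamma^{-1}$, where $\Gamma$ shifts $j$ by $1$ or by $-1$. Since $t^{2\ell}=1$ in $k$, the element $T_\ell(z)$ acts as $\Gamma^\ell+\Gamma^{-\ell}$. The module $C_2\otimes k$ embeds in the quotient, so
$$T_\ell(z)\,g_{a,b,j}=g_{a,b,j+\ell}+g_{a,b,j-\ell},$$
where formula \eqref{g} is used for all $j\in\BZ$. The curves $x$ and $y$ act by raising $a$ and $b$. It follows that $\CC_2$ is free on the elements $h^{\deg g_{a,b,j}}g_{a,b,j}$ with $0\le a,b<\ell$ and $1\le j\le\ell$.
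\end{proof}

\begin{lemma}\label{support}
If the characteristic of $k$ is good, then the $A$-module $\CS(X)\otimes k$ has Krull dimension at most $1$.
\end{lemma}

\begin{proof}
Let $K$ be a framed knot in $H$ representing $g$, and let $K^{(2)}$ be the link formed by two parallel copies of it. We claim that
\begin{equation}\label{cable}
K^{(2)}=\tau_g(\ve^2x,\ve^2y,\ve^2z)^2\quad\text{at }t=\ve .
\end{equation}
This holds for $\ve=-1$. Consider a diagram of $K^{(2)}$ in the planar surface $F$ which is the double of a diagram of $K$. Its number of crossings is divisible by $4$, and its state with all smoothings of type $L_0$ has an even number of circles. Changing one smoothing changes the number of circles by one. Therefore replacing $t$ by $\sqrt{-1}\,t$ multiplies the contribution of each state by $-1$ raised to its number of non-contractible circles. This amounts to replacing $(x,y,z)$ by $(-x,-y,-z)$, and \eqref{cable} follows.

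Since $T_\ell=T_d^2-2$, (T2) and \eqref{cable} give
$$T_\ell(K)=\tau_g\big(\ve^2T_d(x),\ve^2T_d(y),\ve^2T_d(z)\big)^2-2\quad\text{in }k[x,y,z].$$
Choose $K$ in a collar of $\Sigma$, and slide it over the $2$-handle to a knot $K'$ in the collar which represents $g\omega$. For any link $L$ in $H$ outside the collar, $K\cup L$ and $K'\cup L$ are isotopic in $X$. By (T1), the product $(T_\ell(K)-T_\ell(K'))\cdot L$ vanishes in $\CS(X)\otimes k$. So $\CS(X)\otimes k$ is a quotient of $k[x,y,z]$ modulo the pullback of $\mathcal I$ under the finite map $(\ve^2T_d,\ve^2T_d,\ve^2T_d)$. This pullback has a zero set of dimension at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $k=\CR/\fm$ have good characteristic, and let $\CH_i$ be the homology of the complex $\CC$. Its part of degree $n$ is the homology of $C^n\otimes k$. By Lemma \ref{leading}(b), $\CH_2=0$. We show that $\CH_1=0$ by a form of the acyclicity lemma of commutative algebra.

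The $\CA$-module $\CH_0$ is finitely generated. By Lemma \ref{leading}(a), $\CH_0/h\CH_0$ is spanned in degree $n$ by the $O(n)$ monomials of degree $n$ which are not divisible by $\mu_0$. So it has Krull dimension at most $2$. The localization $\CH_0[h^{-1}]=(\CS(X)\otimes k)[h^{\pm1}]$ also has dimension at most $2$, by Lemma \ref{support}. Hence $\CH_0$ has Krull dimension at most $2$, and its Hilbert function is $O(n)$. By Lemma \ref{euler}, the Hilbert function of $\CH_1$ is $O(n)$ as well.

Let $\fa\in\CC_1$ be a homogeneous cycle. Its class generates a submodule of $\CH_1$ of Krull dimension at most $2$. Since $\CA$ is a polynomial ring in four variables, the annihilator of this class contains two coprime non-zero elements $f$ and $f'$. Write $f\fa=\varphi_2(w)$ and $f'\fa=\varphi_2(w')$. As $\varphi_2$ is injective, $f'w=fw'$. As $\CC_2$ is free, $w=fw''$ for some $w''$. As $\CC_1$ is torsion-free, $\fa=\varphi_2(w'')$. Thus $\CH_1=0$.

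We have shown that $0\to C_2^n\otimes k\to C_1^n\otimes k\to C_0^n\otimes k$ is exact for every $n$. A map of free modules of finite rank over the local ring $\CR_\fm$ which is injective modulo $\fm$ is split injective. Apply this first to $C_2^n\to C_1^n$, and then to the induced map from its cokernel to $C_0^n$. We find that $V_n=C_0^n/\varphi_1(C_1^n)$ becomes free over $\CR_\fm$.

In case (a) this holds for every $\fm$, so each $V_n$ is projective. Hence $\CS(X)=\varinjlim V_n$ is flat. In case (b) the same is true after inverting the finitely many primes which are not good. Then $\CS(X)\otimes_\CR\BC[t^{\pm1}]$ is flat by base change. \qed

\subsection{Proof of Corollary \ref{cor1}}

A small manifold is irreducible, so the case of links follows from Theorem \ref{thm1}. For knots it suffices to show that $d_\kk(X)\le1$ for all $\kk$. We follow the argument of \cite[Section 2.4]{CCGLS}, which works in any characteristic.

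If $\partial X$ is compressible, then $X$ is a solid torus and $d_\kk(X)=1$. Otherwise $X$ has only finitely many boundary slopes \cite{Ha}. Choose a slope $\sigma$ which is not one of them, and lift it to $\pi_1(H)$. Suppose $d_\kk(X)\ge2$. Then there is an irreducible curve of representations $\rho$ with $\rho(\omega)=\pm I$, on which $\tr\rho(\sigma)$ is constant but the character is not.

Let $\Omega$ be the function field of this curve, and choose a place at which one of the traces of $x,y,z$ has a pole. The tautological representation $\pi_1(X)\to PSL_2(\Omega)$ gives an action without inversions on the Bruhat--Tits tree of this place. No vertex is fixed by the whole group, but $\sigma$ fixes a vertex. Such an action has a non-empty essential dual surface which is closed or has boundary slope $\sigma$, see \cite[Section 2.3]{CS}. Both possibilities have been excluded. \qed

\begin{remark}\label{sharp}
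Suppose that the $SL_2(\BC)$-character variety of a knot exterior $X$ has a component of dimension at least $2$, on which the trace of some simple closed curve $\sigma\subset\partial X$ is not constant. Then $\CS(X)$ has torsion, by an argument of Belletti and Detcherry \cite{BD1}. Indeed, there is a knot $K$ such that the links $\sigma^iK^j$ are linearly independent at $t=-1$. On the other hand, $\CS(X)\otimes\BQ(t)$ has finite rank over $\BQ(t)[\sigma]$ by \cite[Theorem 1.2]{BD2}, so these links are dependent over $\BQ(t)$. Scale a relation so that its coefficients lie in $\CR$ and are not all divisible by $t+1$. The resulting combination is a non-zero torsion element of $\CS(X)$. An example of tunnel number one is the connected sum of a solid torus and a lens space $L(p,q)$ with $p\ge3$.
\end{remark}

\end{document}
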